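\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\dGH}{d_{\rm GH}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The optimal rate of convergence of alpha-gamma trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ford and Winkel showed that their alpha-gamma tree with $n$ leaves, scaled by $n^{-\gamma}$, converges to a self-similar continuum random tree. We find the exact order of the error for all $0<\gamma\le\alpha<1$. The two trees can be coupled so that, with high probability, their Gromov-Hausdorff distance is at most $Cn^{-\gamma}\log n$. Under every coupling it is, with high probability, at least $cn^{-\gamma}\log n$. For trees grown in continuous time, the upper bound holds with exponential tails.

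\emph{AMS 2020 subject classifications: 60J80, 60F17.}
\end{abstract}

\section{Introduction}

The \emph{alpha-gamma model} of Chen, Ford and Winkel \cite{CFW} is a sequence $(T_n,n\ge1)$ of random rooted trees, where $T_n$ has $n$ leaves. It starts from a single edge joining the root to a leaf and grows as follows.
\begin{enumerate}
\item[(i)] Edges ending in a leaf have weight $1-\alpha$. All other edges, called \emph{inner edges}, have weight $\gamma$. A branch point with $k\ge2$ children has weight $(k-1)\alpha-\gamma$.
\item[(ii)] An edge or branch point of $T_n$ is drawn with probability proportional to its weight.
\item[(iii)] A new leaf is joined to the chosen branch point, or to a new branch point that subdivides the chosen edge.
\end{enumerate}
The case $\gamma=\alpha$ is Ford's alpha model \cite{Ford}, and $\gamma=1-\alpha$ is Marchal's algorithm for stable trees \cite{Mar}. Throughout, $0<\gamma\le\alpha<1$, and discrete trees are regarded as $\bR$-trees with unit edge lengths.

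In \cite[Theorem 2 and Corollary 3]{CFW} the trees were shown to be sampling consistent, their dislocation measure was identified, and it was deduced that
\begin{equation}\label{conv}
\frac{T_n}{n^\gamma}\rightarrow\cT\qquad\mbox{in distribution for the rooted Gromov-Hausdorff distance $\dGH$,}
\end{equation}
where $\cT=\cT^{\alpha,\gamma}$ is a $\gamma$-self-similar continuum random tree. This belongs to the scaling theory of Markov branching trees developed in \cite{HMPW,HM}. The mode of convergence has since been strengthened. Chen and Winkel \cite{CW} obtained convergence in probability, and S\'enizergues \cite{Sen} obtained almost sure convergence in the Gromov-Hausdorff-Prokhorov sense, which Curien and Haas \cite{CH} had proved for Marchal's algorithm.

These results leave open how well $\cT$ approximates $T_n$. The growth process itself suggests an error of order $n^{-\gamma/2}$. Indeed, the height of the first leaf exceeds by one the number of tables in a $(\gamma,1-\alpha)$ Chinese restaurant \cite{CFW}, and this number has fluctuations of order $n^{\gamma/2}$ about its almost sure asymptote \cite{BF}. We show that a different coupling does much better, and that its error is optimal up to a constant factor.

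\begin{theo}\label{main}
Let $0<\gamma\le\alpha<1$. There are constants $c,C,\eta\in(0,\infty)$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[\rm(a)] There is a coupling of $T_n$ and $\cT$ for which
\[
\bP\left(\dGH\Big(\frac{T_n}{n^\gamma},\cT\Big)\le C\,\frac{\log n}{n^\gamma}\right)\ge1-n^{-\eta}.
\]
\item[\rm(b)] For every coupling of $T_n$ and $\cT$,
\[
\bP\left(\dGH\Big(\frac{T_n}{n^\gamma},\cT\Big)\ge c\,\frac{\log n}{n^\gamma}\right)\ge1-n^{-\eta}.
\]
\end{enumerate}
\end{theo}

Before scaling, the error is thus $\log n$, as in the Koml\'os-Major-Tusn\'ady approximation of random walks \cite{KMT}. The proof does not code trees by walks, however, and (\ref{conv}) is the only result on alpha-gamma trees that it uses.

We deduce part (a) from a result in continuous time. Let $(T(t),t\ge0)$ be the process started from $T_1$ in which each edge and branch point is selected at a rate equal to its weight, and let $N(t)$ be its number of leaves.

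\begin{theo}\label{cont}
Let $\xi$ be a ${\rm gamma}(1-\alpha)$ variable independent of $\cT$. For all sufficiently large $t$ there is a coupling of $T(t)$ and $(\xi,\cT)$ such that, with constants not depending on $t$,
\begin{enumerate}
\item[\rm(a)] $\bP\big(\dGH(T(t),(e^t\xi)^\gamma\cT)>Ct+y\big)\le Ce^{-cy}$ for all $y\ge0$;
\item[\rm(b)] $\|N(t)-e^t\xi\|_p\le C_p\,t^{3/2}e^{(1-\min(\gamma,1/2))t}$ for all $p\ge2$.
\end{enumerate}
\end{theo}

The exponential tail is lost in our passage to fixed $n$. In particular, Theorem \ref{main} bounds the Wasserstein distance between the two laws in (\ref{conv}) from below by a multiple of $n^{-\gamma}\log n$, but it does not give the matching upper bound. We also make no claim about mass measures.

To construct the coupling, we cut the branches of the continuum tree into intervals of length close to 1 and let each interval represent one vertex of the discrete tree. An interval may carry several large subtrees. We therefore hand it, with all its other subtrees, to its oldest subtree as an extension of that subtree's root edge. This perturbs the growth rates slightly, and we restore them by running each part of the continuum tree on its own clock. Every generation of subtrees then costs an error of order 1, and there are $O(\log n)$ generations. The lower bound comes from ties between longest paths, which give heights an extra drift of the same order on each dyadic scale. For binary Galton-Watson trees, a logarithmic correction to heights can be read from the quadratic recursion studied by Flajolet and Odlyzko \cite{FO}; our argument needs no such recursion.

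Section 2 describes the trees in continuous time and bounds their heights. Section 3 contains the coupling and the proof of Theorem \ref{cont}. Parts (a) and (b) of Theorem \ref{main} are proved in Sections 4 and 5.

\section{Alpha-gamma trees in continuous time}

\subsection{Notation and a variant of the Gromov-Hausdorff distance}

Positive constants $c,C$ may change from line to line. They depend only on $\alpha$, $\gamma$ and exponents that have been fixed. For a compact rooted $\bR$-tree $\tau$, we write $|x|$ for the height of $x\in\tau$, $x\wedge y$ for the highest common ancestor of $x$ and $y$, and $\hgt(\tau)=\max|x|$. Put
\[
D(\tau,\tau')=\inf_{\mathcal R}\ \sup_{(x,x'),(y,y')\in\mathcal R}\big|\,|x\wedge y|-|x'\wedge y'|\,\big|,
\]
where $\mathcal R$ ranges over the correspondences between $\tau$ and $\tau'$. Then $D$ satisfies the triangle inequality. Since $d(x,y)=|x|+|y|-2|x\wedge y|$, the description of $\dGH$ by correspondences gives $D/2\le\dGH\le4D$, so we may work with $D$. We will use three elementary bounds.
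\begin{enumerate}
\item[(D1)] $D(\tau,\tau')\le\max\{\hgt(\tau),\hgt(\tau')\}$.
\item[(D2)] Let $\tau$ consist of a segment $[0,\ell]$, rooted at 0, with trees $\tau_i$ attached at heights $h_i$. Let $\tau'$ be built likewise from $\ell',\tau_i',h_i'$. If $|\ell-\ell'|\le\delta$ and $|h_i-h_i'|\le\delta$ for all $i$, then $D(\tau,\tau')\le\delta+\sup_iD(\tau_i,\tau_i')$.
\item[(D3)] In such a tree $\tau$, take non-overlapping subintervals $I_j$ of $[0,\ell]$ of length at most $\delta$. For each $j$, remove the trees attached to $I_j$, and attach at the bottom of $I_j$ a copy of $I_j$ that carries these trees. The new tree is within $D$-distance $\delta$ of $\tau$.
\end{enumerate}
For (D2), combine correspondences between $\tau_i$ and $\tau'_i$ with the relation $|s-s'|\le\delta$ on the segments, and note that $|x\wedge y|=\min(h_i,h_j)$ for $x\in\tau_i$, $y\in\tau_j$, $i\ne j$. For (D3), relate each point to its one or two copies.

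\subsection{Levels, shoots and strings}

The continuous-time embedding is that of Athreya and Karlin \cite{AK}. We say that an edge or branch point \emph{fires} when it is selected. Each firing adds one leaf and raises the total weight by 1. Hence the weight $W(s)$ descending from elements of initial weight $z$ jumps by 1 at rate $W(s)$, independently of the sequence of trees that these elements generate. The martingale $e^{-s}W(s)$ is bounded in every $L^p$ and has a ${\rm gamma}(z)$ limit. In particular $T(s)=T_{N(s)}$, where $N$ is independent of $(T_n,n\ge1)$, and
\begin{gather}
\bE N(s)=\alpha+(1-\alpha)e^s,\qquad \|N(s)\|_p\le C_pe^s,\label{Nmom}\\
\bP(N(s)=n)=\frac{\Gamma(n-\alpha)}{\Gamma(1-\alpha)\Gamma(n)}e^{-(1-\alpha)s}(1-e^{-s})^{n-1}.\label{Nlaw}
\end{gather}

Fix $t\ge1$. We refer to time $s$ as \emph{level} $u=e^{\gamma(s-t)}$ and write $T^u$ for the tree at level $u$. Growth starts at level $u_0=e^{-\gamma t}$, and $T^1=T(t)$. An element of weight $z$ fires at rate $z/(\gamma u)$ per unit of level. This rate is $1/u$ for an inner edge and $a/u$ for a leaf edge, where
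\[
a=(1-\alpha)/\gamma .
\]

We call a leaf edge a \emph{shoot} from its creation until it fires. It is then replaced by an inner edge, on top of which stand a new shoot, the \emph{continuing} shoot, and a \emph{bush}. A bush begins as a branch point of weight $\alpha-\gamma$ with one shoot, and gains another shoot whenever the branch point fires. The inner edge is gradually subdivided into a path, the \emph{string} of the original shoot, and each subdivision starts a further bush. The \emph{children} of a shoot are its continuing shoot and the shoots created directly at the branch points of all these bushes. This is a variant of the spinal decompositions in \cite{CFW,PW}.

For an inner edge created at level $w$, the number $G(x)$ of edges into which it has been divided by level $x$ is a time-changed Yule process. The subdividing vertices lie in uniformly random order. Kendall's representation of a Yule process as a mixed Poisson process \cite{Ken} gives the following.
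\begin{enumerate}
\item[(Y1)] For $w<1$, the number $g=G(1)-1$ of interior vertices at level 1 satisfies $\bP(g\ge j)=(1-w)^j$. Given $g$, their levels of creation, read from bottom to top, are independent and uniform on $(w,1)$.
\item[(Y2)] The limit $\Lambda=\lim G(x)/x$ is exponential with rate $w$. Given $\Lambda$, the limiting rescaled positions and the levels of the bushes form a Poisson process of unit intensity on $[0,\Lambda]\times(w,\infty)$.
\end{enumerate}
We call a segment \emph{$w$-fresh} if it carries such a Poisson family of independent bushes.

Let $\cC$ be the completion of the tree obtained by gluing all strings together, with their limiting lengths and positions. Each shoot grows into a subtree of $\cC$ and, if it is created before level 1, also into a subtree of $T^1$. In either tree, the \emph{skeleton} $S^x$ is the union of the root and the strings created by level $x$.

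The \emph{mass} of a shoot, edge or branch point is the limit of $x^{-1/\gamma}$ times the number of leaves it has generated by level $x$. An element of weight $z$ at level $v$ has mean mass $zv^{-1/\gamma}$. The total mass is $M=e^t\xi$ with $\xi\sim{\rm gamma}(1-\alpha)$. A new bush has weight $1-\gamma$, so the bushes on a $v$-fresh segment have mean total mass
\begin{equation}\label{segmass}
\int_v^\infty(1-\gamma)w^{-1/\gamma}dw=\gamma v^{1-1/\gamma}\qquad\mbox{per unit length.}
\end{equation}
By Fatou's lemma and a comparison of means, the mass of an inner edge is the sum of the masses of its bushes. We define the mass of any segment by this sum.

\subsection{Bounds on heights}

The following first moment estimate will be applied both to lengths and to coupling errors.

\begin{lemm}\label{chain}
Consider a multi-type branching process in which each individual $i$ has a level $u_i$, which is part of its type, and draws a cost $Y_i\ge0$ jointly with its offspring. Suppose that, given the type of $i$, we have $\bE e^{c_0Y_i}\le C_0$, and that the levels of its children can be realised as a subset of the creation levels of the children of a shoot present at level $u_i$. Let $u$ be the level of the initial individual, and $\Sigma_i$ the total cost of $i$ and its ancestors. Then
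\[
\Sigma_i\le Z+C\log(u_i/u)\qquad\mbox{for all $i$,}
\]
where $Z\ge0$ and $\bE e^{cZ}\le C$. The constants depend only on $c_0,C_0,\alpha,\gamma$.
\end{lemm}

\begin{proof}
For a shoot present at level $u$, let $R_p=\sum_j(u/u_j)^p$, summed over its children. The number of children with $u_j\le ue^{\gamma s}$ is bounded by a copy of $N(s)$. So $R_p\in L^2$ for $p>1/\gamma$, by (\ref{Nmom}). As $u_j>u$ for all $j$, dominated convergence gives $\|R_p\|_2\to0$ as $p\to\infty$. Choose $p$ with $C_0^{1/2}\|R_p\|_2\le1/2$, and put $\lambda=c_0/2$. By the Cauchy-Schwarz inequality and induction, the sum of $(u/u_i)^pe^{\lambda\Sigma_i}$ over generation $k$ has mean at most $C_02^{-k}$. Now define $e^{\lambda Z}$ to be the sum over all generations.
\end{proof}

\begin{lemm}\label{heights}
Parts {\rm(a)} and {\rm(b)} below hold in $\cC$, and also in $T^1$ if $u,x\le1$.
\begin{enumerate}
\item[\rm(a)] The tree grown from a shoot present at level $u$ has height at least $y/u$ with probability at most $Ce^{-cy}$.
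\item[\rm(b)] Let $x\ge u_0$ and $y\ge1$. Among the shoots present at level $x$ or created later, the expected number whose tree has height at least $y/x$ is at most $C(x/u_0)^{1/\gamma}e^{-cy}$. This also bounds the probability that some point is at distance more than $y/x$ from $S^x$.
\item[\rm(c)] With probability at least $1-Ce^{-3t}$, every line of descent of shoots that fire before level 1 satisfies $\sum_iw_iG_i\le Ct$. Here $w_i$ is the firing level of the $i$th shoot and $G_i$ is the length of its string in $T^1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let the cost of a shoot be its firing level times the length of its string. In $T^1$, a shoot that has not fired has cost 0. By (Y1) and (Y2), Lemma \ref{chain} applies, and (c) follows. Along a line of descent with levels $u=u_1<u_2<\cdots$, the total length of the strings is at most $\sum_iY_i/u_i$, and
\[
u\sum_i\frac{Y_i}{u_i}=\int_0^1\sum_{i:\,u/u_i>r}Y_i\,dr\le\int_0^1\big(Z+C\log(1/r)\big)dr=Z+C.
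\]
In $T^1$ the final leaf edge adds $1\le1/u$. This proves (a). By (\ref{Nmom}), the expected number of shoots created by level $2^{j+1}x$ is at most $C(2^jx/u_0)^{1/\gamma}$. Applying (a) on each interval of levels $[2^jx,2^{j+1}x)$ and summing over $j\ge0$ gives (b).
\end{proof}

\begin{lemm}\label{limit}
The tree $\cC$ is compact, and $M^{-\gamma}\cC$ is a copy of $\cT$ that is independent of $M$.
\end{lemm}

\begin{proof}
For fixed $v$, the skeleton $S^v$ of $x^{-1}T^x$ converges almost surely to that of $\cC$ as $x\to\infty$. By Lemma \ref{heights}(b), applied also with $t+\gamma^{-1}\log x$ in place of $t$, both trees lie within $v^{-1/2}$ of these skeletons with probability tending to 1 as $v\to\infty$, uniformly in $x\ge v$. So $\cC$ is compact and $x^{-1}T^x\to\cC$ in probability. Equivalently, $N(s)^{-\gamma}T_{N(s)}\to M^{-\gamma}\cC$. Since $M$ is a function of $N$, which is independent of $(T_n,n\ge1)$, the claim follows from (\ref{conv}).
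\end{proof}

\section{A coupling by local time changes}

\subsection{Construction of the coupling}

Let $K=\max(2,8/a)$ and $\varepsilon=1/(4K)$, and let $t$ be so large that $u_0<\varepsilon/2$. We take the tree $\cC$, together with its levels, and explore it to build a \emph{new} discrete growth process. In this section $(T^u)$ and $N(t)$ refer to the new process, while $M$ is the mass of $\cC$.

The exploration is a system of \emph{particles}, indexed by the discrete level $u\in[u_0,\varepsilon]$. Each particle has its own continuum level $v$, and pairs a discrete object with a continuum object made of unexplored parts of $\cC$. There are four types.
\begin{enumerate}
\item[(L)] The parameter is $q\in[0,4]$. The discrete object is a shoot present at level $u$. The continuum object is a $v$-fresh segment of length $q$, the \emph{stub}, on top of which stands a shoot present at level $v$.
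\item[(E)] The parameter is $\theta\in[0,4/a]$. The discrete object is an inner edge present at level $u$. The continuum object is a $v$-fresh segment whose length $\Lambda$ has a law proportional to $e^{-v\Lambda}(\theta\delta_0(d\Lambda)+d\Lambda)$ on $[0,\infty)$.
\item[(S)] The discrete object is a \emph{site}, that is, an interior vertex of a string of $T^1$ whose level is uniform on $(u,1)$. The continuum object is a $v$-fresh segment of length $\omega=-\log(1-u)/v$, called a \emph{column}.
\item[(V)] The parameter is $z\ge0$. Both objects are branch points of weight $z$, at levels $u$ and $v$, with the shoots that they have yet to produce.
\end{enumerate}
We start from one particle of type (L), with $u=v=u_0$ and $q=0$.

As the discrete level moves from $u$ to $x$, the continuum level of a particle moves from $v$ to $y$. We choose $y$ so that its two objects have equal probabilities of seeing no event:
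\begin{equation}\label{clock}
\begin{aligned}
&\mbox{(L)}\quad\Big(\frac ux\Big)^a=\Big(\frac vy\Big)^ae^{-q(y-v)},\qquad
&&\mbox{(E)}\quad\frac ux=\frac{\theta+1/y}{\theta+1/v},\\
&\mbox{(S)}\quad\frac{1-x}{1-u}=e^{-\omega(y-v)},
&&\mbox{(V)}\quad\frac ux=\frac vy.
\end{aligned}
\end{equation}
The particle \emph{fires} when its continuum level reaches the first event in its continuum object. We then carry out the corresponding event for the discrete object and update the particles as follows. Here $u,v$ denote the levels at the firing, which all new particles inherit.
\begin{enumerate}
\item[(V)] The weight becomes $z+\alpha$. The new shoot gives a particle (L) with $q=0$.

\item[(S)] A bush of level $v$ has been found on the column. The particle is replaced by a particle (V) with $z=\alpha-\gamma$ for the branch point of this bush, and a particle (L) with $q=\omega$. The latter is made by placing the first shoot of the bush on top of the column, which becomes its stub.

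\item[(E)] A bush of level $v$ has been found on the segment. The atom at 0 cannot produce this event, so the lengths $\Lambda_1$ below and $\Lambda_2$ above the bush have joint density proportional to $e^{-v(\Lambda_1+\Lambda_2)}$. Put $\omega=-\log(1-u)/v$ and $g_i=\lfloor\Lambda_i/\omega\rfloor$. Then $g_1,g_2$ are independent and $\bP(g_i\ge j)=(1-u)^j$. In accordance with (Y1), we give the two new discrete inner edges $g_1$ and $g_2$ sites. We cut $g_1$ columns from the bottom of the segment and $g_2$ from its top, and pair them in order with these sites as particles (S). What remains is an interval of length less than $2\omega$ that contains the bush. As for (S), it gives a particle (V) and a particle (L) having this interval as its stub.

\item[(L)] With probability $a/(a+qv)$ the shoot has fired, and a string of exponential length $\Lambda$ with rate $v$ extends the stub. Otherwise a bush has been found on the stub, and we put $\Lambda=0$. \emph{We do not record which case occurred.} In both cases we have a $v$-fresh segment of length $\Lambda+q$, a shoot present at level $v$ on its top, and a new bush within distance $q$ of the top. The law of $\Lambda$ is that of type (E) with $\theta=q/a$. The lower part of the segment, of length $\Lambda$, gives a particle (E) for the new discrete inner edge. The upper part, of length $q$, and the shoot give a particle (L) for the continuing shoot. The bush gives a particle (V) with $z=\alpha-\gamma$ and a particle (L) with $q=0$.
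\end{enumerate}
At discrete level $\varepsilon$ we stop exploring, and let the discrete objects grow to level 1 using independent randomness. Let $\cF_u$ be generated by the genealogy, types, parameters and levels of the particles up to discrete level $u$.

\begin{lemm}\label{valid}
The construction is well defined, and all particles satisfy
\begin{equation}\label{close}
|\log(v/u)|\le Ku\le1/4.
\end{equation}
All columns satisfy $\omega\le2$ and $|\omega-1|\le4Ku$, where $u$ is the discrete level at which they are cut. Given $\cF_u$, the continuum objects of the living particles are independent and have the laws stated above. The process $(T^u,u_0\le u\le1)$ is an alpha-gamma growth process.
\end{lemm}

\begin{proof}
By (\ref{clock}), the derivative of $\log(y/x)$ with respect to $x$ is, for the types (L), (E), (S) and (V) respectively,
\[
-\frac{q}{a+qy}\,\frac yx,\qquad\theta\,\frac yx,\qquad\frac1{(1-x)|\log(1-x)|}-\frac1x,\qquad0.
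\]
The third expression lies in $[0,2]$ for $x\le1/2$. So all four are bounded by $K$ in absolute value as long as $y/x\le2$ and the parameters are in their stated ranges. Levels are inherited at firings, and (\ref{close}) follows by integration from $u_0$. It gives $|\log\omega|\le2u+Ku\le2Ku\le1/2$, and hence the bounds on $\omega$. Thus new parameters again satisfy $q\le4$ and $\theta\le4/a$.

Given that it has seen no event up to level $y$, each continuum object has the law of the same type with $y$ in place of $v$. For (S), note that (\ref{clock}) gives $\omega y=-\log(1-x)$. At a firing, the new objects consist of disjoint parts of Poisson processes and of distinct shoots and branch points. They are therefore independent given the recorded information, with the laws identified in the rules. The claim about $\cF_u$ follows by induction over the firings.

By (\ref{clock}), the particles fire independently, at exactly the rates of their discrete objects. The numbers $g_1,g_2$ have the law (Y1) given the past. So the discrete objects follow the growth rules, with the final length of each string sampled in advance at its first subdivision. In particular, there are only finitely many firings.
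\end{proof}

\subsection{The distance between the trees and the proof of Theorem \ref{cont}(a)}

\begin{proof}[Proof of Theorem \ref{cont}(a)]
Let $H$ be the largest distance from a point to the skeleton $S^{\varepsilon/2}$, in either $T^1$ or $\cC$. By Lemma \ref{heights}(b),
\begin{equation}\label{Hbound}
\bP(H>Ct+y)\le Ce^{-cy}.
\end{equation}
When the exploration stops, all continuum levels exceed $\varepsilon/2$. So every shoot that has not yet fired or not yet been found, in either tree, grows into a tree of height at most $H$.

The particles of type (L) form a branching process with types $(u,v,q)$. The children of such a particle $i$ are the particles (L) that represent the children of its discrete shoot. If $i$ does not fire, put $Y_i=0$. Otherwise $i$ creates a particle (E). If that particle fires, at discrete level $w$, put $Y_i=1+w(g_1+g_2)$. If it does not, let $Y_i$ be 1 plus the final lengths of its two objects. In the last case one length is geometric with parameter $\varepsilon$, and the other is dominated by an exponential variable of rate $\varepsilon/2$. Thus the costs have uniformly bounded exponential moments, and Lemma \ref{chain} gives
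\begin{equation}\label{costs}
\bP\big(\max_i\Sigma_i>Ct+y\big)\le Ce^{-cy}.
\end{equation}

Let $\cA_i$ and $\cB_i$ be the fully grown discrete and continuum objects of $i$. We claim that
\begin{equation}\label{rec}
D(\cA_i,\cB_i)\le CY_i+\max\Big\{H+4,\ \max_{j\ {\rm child\ of}\ i}D(\cA_j,\cB_j)\Big\}.
\end{equation}
If $i$ does not fire, this follows from (D1).

Suppose that $i$ fires. Then $\cB_i$ is a segment of length $\Lambda+q$ with trees attached. The non-trivial stubs of the children of $i$ are non-overlapping subintervals of this segment, of length at most 4. Apply (D3) to them. Each detached copy carries the bush found at the firing that made it a stub. Within the copy, move the shoot to which the stub is assigned to the top, and move all other shoots of that bush to the bottom, in each case with their trees. By (D3) and (D2), these two operations change $\cB_i$ by at most 8. The result is a segment of length $\Lambda+q$ to which are attached the trees $\cB_j$ of the children of $i$, and further trees of height at most $H$. Likewise, $\cA_i$ is a string to which are attached the trees $\cA_j$, and further trees of height at most $H$.

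If the particle (E) fires at level $w$, this string has length $g_1+g_2+2$, and sites and columns were paired in order. So the lengths of the two segments, and the heights at which $\cA_j$ and $\cB_j$ are attached, differ by at most
\[
C+(g_1+g_2)|\omega-1|\le CY_i,
\]
by Lemma \ref{valid}. If it does not fire, both segments have length at most $CY_i$, and the same bound holds. Match each of the further trees with a one-point tree in the other object. Then (D2) and (D1) give (\ref{rec}).

For the initial particle, $\cA_i=T^1$ and $\cB_i=\cC$. Iterating (\ref{rec}) gives
\[
D(T^1,\cC)\le C\max_i\Sigma_i+H+4,
\]
and we conclude by (\ref{Hbound}), (\ref{costs}) and Lemma \ref{limit}.
\end{proof}

\subsection{Leaves, mass and the proof of Theorem \ref{cont}(b)}

We will repeatedly use the Marcinkiewicz-Zygmund inequality in the form
\begin{equation}\label{MZ}
\Big\|\sum_iU_i\Big\|_p^2\le C_p\sum_i\|U_i\|_p^2\qquad\mbox{for independent centred $U_i$ and $p\ge2$.}
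\end{equation}

\begin{proof}[Proof of Theorem \ref{cont}(b)]
Consider the martingale $\Delta_u=\bE(N(t)-M\mid\cF_u)$, which starts at $\alpha$. The masses of the continuum objects add up to $M$. Hence $\Delta_u$ is the number of leaves of $T^u$ plus a term $f$ for each living particle. This term is the expected number of further leaves produced by the discrete object, minus the expected mass of the continuum object. By (\ref{segmass}),
\begin{align*}
\mbox{(L)}\quad f&=(1-\alpha)(u^{-1/\gamma}-1-v^{-1/\gamma})-q\gamma v^{1-1/\gamma},\\
\mbox{(E)}\quad f&=\gamma(u^{-1/\gamma}-1)-\gamma v^{-1/\gamma}/(1+\theta v),\\
\mbox{(S)}\quad f&=\gamma(u^{1-1/\gamma}-u)/(1-u)-\omega\gamma v^{1-1/\gamma},\\
\mbox{(V)}\quad f&=z(u^{-1/\gamma}-1-v^{-1/\gamma}).
\end{align*}
For (S) we used that a bush of level $w$ has on average $\gamma+(1-\gamma)w^{-1/\gamma}$ leaves at level 1, and averaged over $w\in(u,1)$. By Lemma \ref{valid}, $f=O(u^{1-1/\gamma})$ for (L) and (E), $f=z\,O(u^{1-1/\gamma})$ for (V), and $f=O(u^{2-1/\gamma})$ for (S).

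A firing at level $u$ therefore changes $\Delta$ by at most $Cu^{1-1/\gamma}Y^*$, where $Y^*=1+\max_iY_i$. By (\ref{costs}), $\|Y^*\|_p\le C_pt$ for all $p$. Between firings $\Delta$ is smooth, and each firing adds one leaf to the discrete tree. So the quadratic variation satisfies
\[
[\Delta]_\varepsilon\le C(Y^*)^2\int_0^te^{(2-2\gamma)(t-s)}\,dN(s).
\]
Split the integral into unit intervals and use (\ref{Nmom}). The Burkholder-Davis-Gundy inequality then gives
\[
\|\Delta_\varepsilon\|_p\le C_p\,t^{3/2}e^{\max(1-\gamma,1/2)t}.
\]

Given $\cF_\varepsilon$, the variable $N(t)-M-\Delta_\varepsilon$ is a sum of independent centred terms, one for each living particle. All levels now exceed $\varepsilon/2$, so these terms have $L^p$ norm at most $C_p$, or $C_p\sqrt{1+z}$ for type (V). The number of particles and the sum of the weights $z$ are at most $CN(t)$. By (\ref{MZ}) and (\ref{Nmom}), $\|N(t)-M-\Delta_\varepsilon\|_p\le C_pe^{t/2}$.
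\end{proof}

\section{Trees with a fixed number of leaves}

\subsection{Changing the size of a tree}

Fix exponents $b,b'$ with
\[
\frac\gamma{1+2\gamma}<b<b'<\min(\gamma,1/2),
\]
and put $\delta=n^{-b}$ and $\cI_n=[n,n+\delta n]$. This interval is much longer than the error in Theorem \ref{cont}(b) at $t=\log n$. We show that all sizes in $\cI_n$ nevertheless give nearly the same tree. The extra leaves can be hidden in many small subtrees.

\begin{lemm}\label{size}
There is $\eta>0$ such that, for large $n$ and all $x\in\cI_n$, the following hold with probability at least $1-n^{-\eta}$ under suitable couplings:
\begin{enumerate}
\item[\rm(a)] $D(n^\gamma\cT,x^\gamma\cT')\le1$, where $\cT'$ is a copy of $\cT$;
\item[\rm(b)] $D(T_n,T_x')\le C\log n$, where $x$ is an integer and $T'_x$ is a copy of $T_x$.
\end{enumerate}
\end{lemm}

\begin{proof}
By the choice of $b$, there is $\mu\in(0,1)$ with $1-b/\gamma<\mu<2b$. Let $m=\lceil n^\mu\rceil$. Then both $\delta\sqrt m$ and $\delta(n/m)^\gamma$ decay as powers of $n$.

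Split the growth after $T_m$ into two parts. The \emph{core} grows from the inner edges and branch points of $T_m$, of total weight $z_1=(m-1)\alpha$. The \emph{forest} consists of the $m$ trees that grow from the leaf edges, of total weight $z_2=m(1-\alpha)$. Let $\sK_j$ and $\sF_j$ be the core and the forest after $j$ of their own steps. These two sequences are independent of each other and of the order in which their steps occur. That order is a P\'olya urn: given $W\sim{\rm beta}(z_1,z_2)$, each step goes to the core with probability $W$. If $Z_j$ counts the core steps among the first $j$, then $T_n$ consists of $\sK_{Z_{n-m}}$ and $\sF_{n-m-Z_{n-m}}$.

Dividing the lengths of strings by $j^\gamma$ and letting $j\to\infty$ defines a limiting core $\sK$ and forest $\sF$, independent of $W$. By Lemma \ref{limit}, $\cT$ is obtained by attaching $(1-W)^\gamma\sF$ to $W^\gamma\sK$.

Both $z_1$ and $z_2$ are of order $m$. So the density of $W$ is bounded by $C\sqrt m$, and $W\le(1+\alpha)/2$ with probability $1-O(1/m)$. We also have, with probability $1-O(1/m)$,
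\begin{equation}\label{forest}
\hgt(\sF_{2n})\le H_n\quad\mbox{and}\quad n^\gamma\hgt(\sF)\le H_n,\qquad\mbox{where }H_n=C(n/m)^\gamma\log n.
\end{equation}
To see this, start the $m$ shoots at level $(m/(C_1n))^\gamma$, with $C_1$ a large constant. By Chebyshev's inequality, their total mass and their number of steps by level 1 exceed $2n$ with probability $1-O(1/m)$. Lemma \ref{heights}(a) and a union bound then give (\ref{forest}). Note that $\delta H_n\to0$.

(a) The density of $\log W$ is log-concave, hence unimodal, and is bounded by $C\sqrt m$. So the laws of $nW$ and $xW$ are within total variation distance $C\delta\sqrt m$. Take a copy $W'$ of $W$ such that $nW=xW'$ outside an event of this probability, and use the same $\sK$ and $\sF$ for both trees. The scaled cores then agree. The forests are scaled by $(n-nW)^\gamma$ and $(x-nW)^\gamma$, which differ by at most $C\delta n^\gamma$. So the distance is at most $C\delta H_n\le1$.

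(b) The likelihood ratio
\[
\frac{\bP(Z_{j+1}=i)}{\bP(Z_j=i)}=\frac{j+1}{z_1+z_2+j}\cdot\frac{z_2+j-i}{1+j-i}
\]
is increasing in $i$, since $z_2>1$. So the total variation distance between the laws of $Z_j$ and $Z_{j+1}$ is the largest difference between their distribution functions. As $Z_{j+1}-Z_j\in\{0,1\}$, this is at most $\max_i\bP(Z_j=i)\le C\sqrt m/(j+1)$. Summing over $j$, we can make the numbers of core steps in $T_n$ and $T'_x$ equal outside an event of probability $C\delta\sqrt m$. Use the same sequences $(\sK_j)$ and $(\sF_j)$ for both trees. Their cores then agree, and their forests are $\sF_i$ and $\sF_{i+x-n}$. Here $i$ is independent of $(\sF_j)$, and $i\ge cn$ with probability $1-O(1/m)$.

Fix such an $i$. For a leaf $y$ of $\sF_j$, $j\ge i$, let $r(y)$ be the number of branch points below $y$ created after step $i$, and put $\Phi_j=\sum_y2^{r(y)}$. Suppose that $\hgt(\sF_j)\le H_n$. The next step increases a given $r(y)$ with probability at most $H_n/(cn)$. The new leaf contributes at most $2\cdot2^{r(y)}$, for any leaf $y$ above the selected element. Share the weight of each branch point equally among its child edges, so that every edge has weight at most 2. The expected contribution of the new leaf is then at most $4H_n\Phi_j/(cn)$. Hence
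\[
\bE(\Phi_{j+1}\mid\sF_0,\ldots,\sF_j)\le\big(1+5H_n/(cn)\big)\Phi_j.
\]
If we stop when the height exceeds $H_n$, the mean of $\Phi$ after $x-n$ steps is therefore at most $ne^{C\delta H_n}\le2n$. By Markov's inequality and (\ref{forest}), $\max_yr(y)\le2\log_2n$ with probability $1-O(1/m)$. We recover $T_n$ from $T'_x$ by contracting the edge below each new branch point and each new leaf. Contraction preserves common ancestors, so $D(T_n,T'_x)\le1+\max_yr(y)$.
\end{proof}

\subsection{The proof of Theorem \ref{main}(a)}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take the coupling of Theorem \ref{cont} with $t=\log n$, so that $M=n\xi$. Let $E=\{N(t)\in\cI_n\}$ and $E'=\{M\in\cI_n\}$. Then $\bP(E')\ge cn^{-b}$. If exactly one of $E$ and $E'$ occurs, then either $|N(t)-M|>n^{1-b'}$, or $M$ is within $n^{1-b'}$ of an endpoint of $\cI_n$. By Theorem \ref{cont}(b) with $p$ large, this has probability at most $Cn^{-b'}$. So $\bP(\cdot\mid E)$ and $\bP(\cdot\mid E')$ are within total variation distance $Cn^{b-b'}$.

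Couple these two measures maximally. Take the discrete tree from the first and the continuum tree from the second. By Theorem \ref{cont}(a), the two trees are within distance $C\log n$ with probability $1-O(n^{b-b'})$. The law of the first tree is a mixture of the laws of $T_x$ over integers $x\in\cI_n$. The law of the second is a mixture of the laws of $x^\gamma\cT$ over $x\in\cI_n$. Compose this coupling with the two couplings of Lemma \ref{size}, and divide distances by $n^\gamma$.
\end{proof}

\section{A lower bound for all couplings}

\subsection{The length of a trimmed tree}

For a compact rooted $\bR$-tree $\tau$ and $h>0$, let $B_h(\tau)$ be the largest number of points $x_i\in\tau$ such that $|x_i|\ge h$ and $|x_i|-|x_i\wedge x_j|\ge h$ for all $i\ne j$. Put $L_h(\tau)=\int_h^\infty B_x(\tau)dx$. This is the length of the $h$-trimmed tree considered, for instance, in \cite{EPW}. The definitions give $L_{rh}(r\tau)=rL_h(\tau)$ and
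\begin{equation}\label{stab}
D(\tau,\tau')<d\quad\Longrightarrow\quad L_{h+2d}(\tau')\le L_h(\tau).
\end{equation}

In a discrete tree, let the \emph{height} $\hgt(e)$ of an edge $e$ be the number of edges in a longest upward path that starts with $e$. Then $B_x=B_{\lceil x\rceil}$, and for integer $k$,
\[
B_k=\#\{e:\hgt(e)=k\},\qquad L_k=\#\{e:\hgt(e)>k\}.
\]
Indeed, $B_k$ is the largest number of edges of height at least $k$ of which none lies above another, and each such edge has an edge of height exactly $k$ at or above it. Between integers, $L_h$ is linear in $h$.

We note a lower bound on heights. A shoot present at level $u\le1/2$ fires before level $3u/2$ with probability $1-(2/3)^a$. By (Y1), the tree $\cA$ that it grows in $T^1$ therefore satisfies
\begin{equation}\label{tall}
\bP(\hgt(\cA)>R/u)\ge c(R)>0\qquad\mbox{for every $R>0$.}
\end{equation}

\begin{lemm}\label{count}
For $2\le x\le e^{\gamma t}$, we have $ce^tx^{-1/\gamma}\le\bE B_x(T(t))\le Ce^tx^{-1/\gamma}$.
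\end{lemm}

\begin{proof}
The expected number of leaves at level $1/x$ is of order $e^tx^{-1/\gamma}$, so (\ref{tall}) gives the lower bound. For the upper bound, assign to each edge $e$ of height $\lceil x\rceil$ the oldest leaf above it. This map is injective. Either the leaf is present at level $1/x$, or it was created later, as a shoot whose tree contains $e$ and so has height at least $x$. Now apply Lemma \ref{heights}(b) at level $1/x$, with $y=1$.
\end{proof}

\subsection{Ties between longest paths}

For an edge $e$ of height $k$, let $k-1+X(e)$ be the number of inner edges that lie on at least one longest upward path starting with $e$. One such path has $k-1$ inner edges, so $X(e)\ge0$. Put $X_k=\sum_{e:\,\hgt(e)=k}X(e)$.

\begin{lemm}\label{ties}
Fix $\beta\in(0,\gamma/2)$. For large $t$ and all integers $k\in[e^{\beta t/2},e^{2\beta t}]$,
\[
\bE X_k(T(t))\ge c\,t\,e^tk^{-1/\gamma}.
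\]
\end{lemm}

\begin{proof}
Let $J=\lfloor\frac12\log_2k\rfloor$, which is of order $t$. For $1\le j\le J$, let $S_j$ be the skeleton of $T^1=T(t)$ at level $2^{-j}$. The path from the root to a leaf $y$ runs through the strings of one line of descent. So, in the notation of Lemma \ref{heights}(c), $d(y,S_j)\le1+\sum_{i:\,w_i>2^{-j}}G_i$. On the event $\Omega_t$ of that lemma,
\[
\sum_{j=1}^J2^{-j}d(y,S_j)\le1+2\sum_iw_iG_i\le RJ/2,
\]
for an integer constant $R\ge1$. Thus on $\Omega_t$,
\begin{equation}\label{half}
\mbox{every leaf $y$ satisfies $d(y,S_j)\le R2^j$ for at least $J/2$ values of $j$.}
\end{equation}
By (\ref{tall}) and Lemma \ref{heights}(a), there is a constant $R'$ such that a shoot present at level $2^{-j}$ grows to a height in $(R2^j,R'2^j]$ with probability at least $c$. By the Cauchy-Schwarz inequality, two independent such shoots grow to the \emph{same} height in this interval with probability at least $c2^{-j}$. We take $t$ so large that $R'2^J<k$.

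Fix $j$, and let $e$ be an edge of $S_j$ whose height within $S_j$ is $k$. Choose a highest vertex of $S_j$ above $e$. It is the top of a string, and at level $2^{-j}$ all its child edges are shoots. Choose two of these shoots. Both choices are made using only $S_j$ and the tree at level $2^{-j}$, so the two trees grown from the shoots are independent of the rest of $T^1$. Call $e$ \emph{ready} if its height in $T^1$, computed without these two trees, is at most $k+R2^j$.

Given that $e$ is ready, with probability at least $c2^{-j}$ the two trees have a common height $i\in(R2^j,R'2^j]$. Then longest paths from $e$ pass through both trees. As $i<k$, their common part contains an edge $\hat e$ of height $k$, and $X(\hat e)\ge i-1\ge2^j$. Distinct edges $e$ give distinct edges $\hat e$. Since $X\ge\sum_{j\ge1}2^{j-1}1_{\{X\ge2^j\}}$, we obtain
\begin{equation}\label{ready}
\bE X_k\ge c\sum_{j=1}^J\bE\,\#\{\mbox{ready edges of }S_j\}.
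\end{equation}

Now let $e_0$ be an edge of height $2k$ in $T^1$, let $y$ be a highest leaf above it, and suppose that $d(y,S_j)\le R2^j$. Then $e_0$ lies in $S_j$, and its height $k_0$ within $S_j$ is at least $2k-R2^j\ge k$. Follow a longest path of $S_j$ from $e_0$ to its edge $e$ of height $k$ within $S_j$. The height of $e$ in $T^1$ is at most $2k-(k_0-k)\le k+R2^j$, so $e$ is ready. Distinct edges $e_0$ give distinct edges $e$. By (\ref{half}) and (\ref{ready}),
\[
\bE X_k\ge cJ\,\bE(B_{2k}1_{\Omega_t}).
\]
Finally, $\bE(B_{2k}1_{\Omega_t^c})\le\|N(t)\|_2\,\bP(\Omega_t^c)^{1/2}\to0$, and Lemma \ref{count} completes the proof.
\end{proof}

\begin{prop}\label{drift}
Fix $\beta\in(0,\gamma/2)$ and let $h=\lceil e^{\beta t}\rceil$. There is $\kappa>0$ such that for large $t$ and all $r\ge1$,
\[
\bE L_{h+\kappa t}\big(e^{-\gamma r}T(t+r)\big)\ge\bE L_h(T(t))+\kappa\,t\,e^th^{-1/\gamma}.
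\]
\end{prop}

\begin{proof}
Let $k\ge2$ be an integer. No growth step decreases $L_k$. Subdividing an inner edge increases $L_k$ if this edge has height greater than $k$, or if it lies on a longest path starting with an edge of height $k$. There are $L_k+(k-1)B_k+X_k$ such edges. Hence, with all quantities evaluated at $T(t+s)$,
\[
\frac d{ds}\bE L_k\ge\gamma\,\bE\big(L_k+(k-1)B_k+X_k\big).
\]
For $x=k+\sigma$ with $0<\sigma<1$, linear interpolation and $B_k\ge B_{k+1}=B_x$ give
\[
\frac\partial{\partial s}\bE L_x\ge\gamma\,\bE\big(L_x+(x-1)B_x+X_x\big),\qquad X_x:=(1-\sigma)X_k+\sigma X_{k+1}.
\]
Let $h_s=1+(h-1)e^{\gamma s}$ and $\varphi(s)=e^{-\gamma s}\bE L_{h_s}(T(t+s))$. This function is continuous and piecewise continuously differentiable. Since $\partial_xL_x=-B_x$, the terms in $L$ and $B$ cancel, and
\[
\varphi'(s)\ge\gamma e^{-\gamma s}\,\bE X_{h_s}(T(t+s))\ge0.
\]
Using Lemma \ref{ties} for $s\in[0,1]$, we get $\varphi(r)\ge\varphi(0)+cte^th^{-1/\gamma}$ for all $r\ge1$.

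Put $\psi(y)=\bE L_y(e^{-\gamma r}T(t+r))$. Then $\psi(h-1)\ge\varphi(r)$. By Lemma \ref{count},
\[
-\psi'(y)=\bE B_{ye^{\gamma r}}(T(t+r))\le Ce^th^{-1/\gamma}\qquad\mbox{for almost all }y\in[h-1,h+t],
\]
uniformly in $r$. So for $\kappa\le1$ we have $\psi(h+\kappa t)\ge\varphi(0)+(ct-C-C\kappa t)e^th^{-1/\gamma}$. It remains to take $\kappa$ small.
\end{proof}

\subsection{Concentration and the proof of Theorem \ref{main}(b)}

\begin{lemm}\label{conc}
There is $\zeta\in(0,1)$ such that for all $n\ge3$ and $h\ge1$,
\[
\bP\left(\Big|L_h(T_n)-\frac{\bE L_h(T(\log n))}{1-\alpha}\Big|>n^{1-\zeta}\right)\le\frac Cn.
\]
\end{lemm}

\begin{proof}
Let $t=\log n$ and $s=t/2$. In this proof, $O(x)$ denotes a random variable whose $L^p$ norm is at most $C_px$ for every $p$, uniformly in $h$. Let $I(s)$ be the number of inner edges of $T(s)$, which is also its number of branch points.

Split each branch point of $T(s)$ with $k$ children into independently growing ones of weights $\alpha-\gamma,\alpha,\ldots,\alpha$, with $k-2$ copies of $\alpha$. The growth after time $s$ then comes from independent units of four kinds. There are $N(s)$ shoots, $I(s)$ inner edges, $I(s)$ branch points of weight $\alpha-\gamma$, and $N(s)-1-I(s)$ branch points of weight $\alpha$.

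We have $L_h=\sum_e\min\{1,(\hgt(e)-h)_+\}$. The number of edges of $T(t)$ that subdivide inner edges of $T(s)$ is $O(e^{(1+\gamma)s})$. The height of any other edge is determined by the growth of a single unit, and each unit produces $O(e^s)$ edges. By (\ref{MZ}), there are deterministic $a_1,a_2$, bounded by $Ce^s$ in absolute value, such that
\[
L_h(T(t))=a_1N(s)+a_2I(s)+O\big(e^{3s/2}+e^{(1+\gamma)s}\big),\qquad N(t)=e^sN(s)+O(e^{3s/2}).
\]
The process $I$ jumps at rate $(1-\alpha)N+\gamma I$, and $N$ jumps at rate $N-\alpha$. With $\varrho=(1-\alpha)/(1-\gamma)$, it follows that $e^{-\gamma s}(I(s)-\varrho N(s)+\varrho\alpha/\gamma)$ is a martingale in $s$. Its quadratic variation is at most $C\int_0^se^{-2\gamma r}dN(r)$. So the Burkholder-Davis-Gundy inequality gives $I(s)=\varrho N(s)+O(se^{\max(\gamma,1/2)s})$.

Take $0<\zeta<(1-\max(\gamma,1/2))/4$. We have shown that
\[
L_h(T(t))=\ell N(t)+O(n^{1-2\zeta})
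\]
for a bounded deterministic $\ell=\ell(t,h)$. Taking expectations shows that $\ell n$ is within $Cn^{1-2\zeta}$ of $\bE L_h(T(t))/(1-\alpha)$. By (\ref{Nlaw}), $\bP(N(t)=n)\ge c/n$. Conditioning on this event and using Markov's inequality with $p$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $t=\log n$ and $\beta=\gamma\zeta/2$, and take $h$ and $\kappa$ from Proposition \ref{drift}. Let $Q\ge3$ be a fixed integer, and apply that proposition with $r=\log Q$. The gap between the two expectations is at least $cn^{1-\zeta/2}$. Lemma \ref{conc} for $T_n$ and $T_{Qn}$ allows deviations of only $C_Qn^{1-\zeta}$. So for large $n$ and under any coupling,
\[
L_{h+\kappa t}(Q^{-\gamma}T_{Qn})>L_h(T_n)
\]
with probability at least $1-C/n$. By (\ref{stab}), on this event
\begin{equation}\label{apart}
D(T_n,Q^{-\gamma}T_{Qn})\ge\frac\kappa2\log n.
\end{equation}

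Now take any coupling of $T_n$ and $\cT$. By Theorem \ref{main}(a), we can extend it by a copy of $T_{Qn}$ such that, with probability at least $1-n^{-\eta}$,
\[
D(n^\gamma\cT,Q^{-\gamma}T_{Qn})\le CQ^{-\gamma}\log(Qn).
\]
Neither $C$ nor $\kappa$ depends on $Q$. So we can fix $Q$ such that the right-hand side is at most $\frac\kappa4\log n$ for large $n$. With (\ref{apart}), the triangle inequality gives $D(T_n,n^\gamma\cT)\ge\frac\kappa4\log n$ with probability at least $1-n^{-\eta}-C/n$. Since $\dGH\ge D/2$, the claim follows after decreasing $\eta$.
\end{proof}

\end{document}
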